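\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.2in]{geometry}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mC}{\mathcal C}
\newcommand{\mS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Dispersive estimates for fractional Schr\"odinger operators of low order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $H=(-\Delta)^\alpha+V$ on $\R^n$, $n\ge2$, in the range $0<\alpha<\frac12$, where the Born series is no longer perturbative at high energy. We show that the free $L^{r'}\to L^r$ decay estimates fail for every nonzero short-range $C^3$ potential and every $r>2$. For smooth potentials we prove a global $|t|^{-n/2}$ bound with a loss of $(n-1)(\frac12-\alpha)$ derivatives, and show that this loss is optimal. The H\"older exponent $1-2\alpha$ is the threshold for a dispersive estimate with any finite loss, and $2-4\alpha$ is the threshold for Strichartz estimates with no loss.
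\end{abstract}

\maketitle

\section{Introduction}

A wave disperses because its frequency components travel at different velocities. For the classical Schr\"odinger equation the high frequencies are the fast ones. They cross a localized potential so quickly that they barely feel it, and for this reason the high energy part of a dispersive estimate can be treated by perturbing the free equation. For other equations the order is reversed. On the surface of deep water, for instance, short waves are slower than long ones. A short wave then stays inside the potential for a long time, and the higher its energy, the more its phase is distorted.

This paper determines what becomes of the dispersive and Strichartz estimates in that situation. We find that every smooth potential acts as a weak lens. It brings high frequency waves to a distant focus, so the free dispersive estimate always fails, and we compute the exact number of derivatives needed to restore it. The Strichartz estimates average in time and survive the focusing. Rough potentials can also guide or trap waves, and we find the regularity at which each of these effects begins.

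To be precise, we consider
\[
iu_t=Hu,\qquad H=H_0+V,\qquad H_0=(-\Delta)^\alpha,\qquad (x,t)\in\R^n\times\R,
\]
with $V$ real-valued, bounded and decaying. Deep water gravity waves have the dispersion relation $\alpha=\frac14$, $n=2$. Fix a real $\chi\in C_c^\infty(0,\infty)$ equal to one near $1$, and put $\chi_\lambda(H)=\chi(\lambda^{-2\alpha}H)$, a localization to frequencies of size $\lambda$. For $\alpha\ne\frac12$, stationary phase gives
\begin{equation}\label{eq:free}
\|e^{-itH_0}\chi_\lambda(H_0)\|_{L^{r'}\to L^r}\les\big(\lambda^{n(1-\alpha)}|t|^{-\frac n2}\big)^{1-\frac2r},\qquad 2\le r\le\infty,
\end{equation}
see \cite{COX}. The question is whether $H$ obeys the same bounds.

For $\alpha=1$, Journ\'e, Soffer and Sogge \cite{JSS} showed that it does when $V$ is sufficiently smooth and decaying and zero energy is regular. Yajima \cite{Yaj} obtained this from the $L^p$ boundedness of the wave operators. Some smoothness of $V$ is needed in high dimensions \cite{GV,EGGc}, and there are analogous positive results for integer $\alpha\geq 2$, see \cite{CHHZ} and its references. The non-integer case was taken up by Erdo\u{g}an, Goldberg and Green \cite{EGG}. They prove a quantitative limiting absorption principle for $\frac12<\alpha<\frac n2$ and dispersive estimates for $\frac{n+1}4\le\alpha<\frac n2$. Mizutani and Yao \cite{MY} treat a class of scaling-critical potentials, obtaining Kato smoothing for $0<\alpha<\frac n2$ and Strichartz estimates for $\alpha>\frac12$.

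The restriction $\alpha>\frac12$ has a simple origin. Between weighted $L^2$ spaces, the free resolvent at frequency $\lambda$ has norm about $\lambda^{1-2\alpha}$, the time needed to cross the potential. When $\alpha<\frac12$ this tends to infinity, and the terms of the Born series grow. We are not aware of earlier $L^1\to L^\infty$ or Strichartz estimates for $H$ in this range.

\subsection{Main Results}
From now on $n\ge2$ and $0<\alpha<\frac12$, and all potentials are real. We write $\mS$ for the Schwartz class, and $V\in\mC^s$ if $\la x\ra^NV$ belongs to the H\"older space $C^s(\R^n)$ for every $N$. The \emph{dispersive estimate with loss $\sigma$} is
\begin{equation}\label{eq:disp}
\|e^{-itH}\chi_\lambda(H)\|_{L^1\to L^\infty}\les\lambda^{n(1-\alpha)}\la\lambda\ra^{\sigma}|t|^{-\frac n2}.
\end{equation}
When we say that an estimate \emph{holds}, we mean two things. It is valid for $\lambda\ge\lambda_0(V)$ with no spectral hypothesis, and it is valid for all $\lambda>0$ if $H$ has no eigenvalue in $[0,\infty)$. The latter condition is satisfied by small potentials. When we say that it \emph{fails}, we mean that it is false on every range $\lambda\ge\lambda_0$.

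\begin{theorem}\label{thm:main}
Let $\sigma_*=(n-1)(\frac12-\alpha)$. The estimate \eqref{eq:disp} holds with $\sigma=\sigma_*$ if $V\in C_c^\infty$, and with every $\sigma>\sigma_*$ if $V\in\mS$.

The exponent is optimal. For a dense $G_\delta$ set of potentials in $\mS$, and likewise among the smooth potentials supported in a given closed ball, \eqref{eq:disp} fails for every $\sigma<\sigma_*$.
\end{theorem}

The upper bounds are uniform for $\chi$ in bounded subsets of $C_c^\infty(0,\infty)$, so they can be summed over dyadic $\lambda$. If $V\in\mS$ and $H$ has no eigenvalue in $[0,\infty)$, this gives
\[
\|e^{-itH}\la H\ra^{-\frac{\gamma}{2\alpha}}P_{ac}(H)\|_{L^1\to L^\infty}\les|t|^{-\frac n2},\qquad\gamma>n(1-\alpha)+\sigma_*.
\]
For the deep water dispersion relation the number of derivatives rises from $\frac32$ to $\frac74$. Some loss occurs for every potential.

\begin{theorem}\label{thm:rigid}
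Let $V\in C^3$ satisfy $|\partial^\gamma V(x)|\les\la x\ra^{-\beta}$ for $|\gamma|\le3$ and some $\beta>1$, and suppose that $V\not\equiv0$. For every large $\lambda$ there is a time $t\approx\lambda$ such that
\[
\|e^{-itH}\chi_\lambda(H)\|_{L^{r'}\to L^r}\gtrsim\big(\lambda^{\frac{1-2\alpha}6}\,\lambda^{n(1-\alpha)}t^{-\frac n2}\big)^{1-\frac2r},\qquad 2\le r\le\infty.
\]
In particular, the wave operators of $H$ are unbounded on $L^r$ for every $2<r\le\infty$.
\end{theorem}

Thus, within this class, any one of the estimates \eqref{eq:free} with $r>2$ characterizes $V=0$. The next result identifies the regularity needed for any estimate of the form \eqref{eq:disp}.

\begin{theorem}\label{thm:holder}
If $V\in\mC^s$ with $s>1-2\alpha$, then \eqref{eq:disp} holds for some finite $\sigma$. If $0<s<1-2\alpha$, there is a compactly supported $V\in\mC^s$ for which it fails for every $\sigma$, even with $|t|^{-n/2}$ replaced by an arbitrary negative power of $|t|$.
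\end{theorem}

Call $(q,r)$ admissible if $\frac2q+\frac nr=\frac n2$, $q\ge2$ and $r<\infty$. The free Strichartz estimates are the case $V=0$ of
\begin{equation}\label{eq:str}
\|e^{-itH}\chi_\lambda(H)f\|_{L^q_tL^r_x(\R\times\R^n)}\les\lambda^{\frac{2-2\alpha}q}\|f\|_2.
\end{equation}

\begin{theorem}\label{thm:str}
The estimate \eqref{eq:str} holds for all admissible pairs if $V\in\mS$, and for all admissible pairs with $q>2$ if $V\in\mC^s$ with $s>2-4\alpha$. If $0<s<2-4\alpha$, there is a compactly supported $V\in\mC^s$ for which it fails for every admissible pair with $r>2$.
\end{theorem}

The exponents have a geometric explanation. A wave of frequency $\lambda$ that crosses the potential acquires a phase proportional to $\lambda^{1-2\alpha}$ times the X-ray transform of $V$. Its rays are bent by an angle of order $\lambda^{-2\alpha}$, so they meet at distance $\lambda^{2\alpha}$ and time $\lambda$. A perfect lens gains a factor $\lambda^{(1-2\alpha)/2}$ in each of the $n-1$ transverse directions, which gives $\sigma_*$. Some focusing must occur because a decaying X-ray transform cannot be concave unless it vanishes. Unlike the short time failure in \cite{GV}, this is a large time effect that no amount of smoothness removes.

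Several of the underlying ideas come from other problems. Focusing is a known obstruction to dispersion on manifolds and outside obstacles \cite{HW,IL}, and we detect it with Gaussian wave packets as in \cite{Hag}. The splitting into incoming and outgoing parts in Section~\ref{sec:str} follows \cite{BT}, and the smoothing of the potential at the parabolic scale follows the treatment of rough metrics in \cite{Tat}. The examples in Section~\ref{sec:rough} are modeled on the von Neumann--Wigner potential and on \cite{CZ,SS}. For a different source of unbounded wave operators, namely long-range potentials, see \cite{HT}.

We do not treat $\alpha=\frac12$ or the borderline H\"older exponents. We also do not decide whether the example in Theorem~\ref{thm:holder} has embedded eigenvalues or only very long-lived states.

The paper is organized as follows. Section~\ref{sec:res} contains the resolvent estimates, including a limiting absorption principle, and the positive part of Theorem~\ref{thm:holder}. The upper bounds in Theorems~\ref{thm:main} and \ref{thm:str} are proven in Sections~\ref{sec:upper} and \ref{sec:str}. In Section~\ref{sec:focus} we prove Theorem~\ref{thm:rigid} and the optimality of $\sigma_*$. The rough counterexamples are constructed in Section~\ref{sec:rough}.

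\section{Resolvent estimates}\label{sec:res}

Let $\mR_0^\pm(E)=(H_0-E\mp i0)^{-1}$ and $\mR_V^\pm(E)=(H-E\mp i0)^{-1}$. We put $D=-i\nabla$ and $\omega(\xi)=|\xi|^{2\alpha}$. Let $\theta$ be a smooth function equal to one on $[0,1]$ and to zero on $[2,\infty)$. At high energy we use the notation
\[
h=\lambda^{-1},\quad\eps=h^{2\alpha},\quad P_0=\omega(hD),\quad P=P_0+\eps V,\quad U(\tau)=e^{-i\tau P/h},\quad\tau=h^{1-2\alpha}t.
\]
Then $e^{-itH}\chi_\lambda(H)=U(\tau)\chi(P)$, and
\[
\lambda^{n(1-\alpha)}|t|^{-\frac n2}=(h|\tau|)^{-\frac n2},\qquad \lambda^{\sigma_*}=(\eps/h)^{\frac{n-1}2}.
\]
We begin with a variant of the representation in \cite[Section 2]{EGG}.

\begin{prop}\label{prop:free}
With $r=|x-y|$ we have
\[
\mR_0^+(k^{2\alpha})(x,y)=k^{n-2\alpha}\big[e^{ikr}F(kr)+G(kr)\big],
\]
where $F$ is supported in $[1,\infty)$ and, for all $j\ge0$,
\[
|(r\partial_r)^jF(r)|\les\la r\ra^{-\frac{n-1}2},\qquad|(r\partial_r)^jG(r)|\les r^{2\alpha-n}\la r\ra^{-4\alpha}.
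\]
If $m\in C_c^\infty(\R^n\setminus\{0\})$ is radial and $k\approx\lambda$, then $\mR_0^+(k^{2\alpha})m(D/\lambda)$ has the same form, with $F$ and $G$ depending smoothly on $k/\lambda$ and $G$ a Schwartz function.
\end{prop}

The next bound has the same size as in the free case.

\begin{prop}\label{prop:LAP}
Let $\nu>\frac12$, $s>1-2\alpha$ and $\la x\ra^{2\nu}V\in C^s$. For $k\ge k_0$,
\[
\sup_{0<|\delta|\le1}\|\la x\ra^{-\nu}(H-k^{2\alpha}-i\delta)^{-1}\la x\ra^{-\nu}\|_{L^2\to L^2}\les k^{1-2\alpha}.
\]
The constant and $k_0$ depend on $V$ only through $\|\la x\ra^{2\nu}V\|_{C^s}$.
\end{prop}

From it we deduce a dispersive estimate with a finite loss. This is the positive part of Theorem~\ref{thm:holder}. It also settles bounded $\lambda$ in Theorem~\ref{thm:main}, and it will control error terms at high energy.

\begin{prop}\label{prop:crude}
Let $V\in\mC^s$ with $s>1-2\alpha$. There is a constant $C$ such that
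\[
\|e^{-itH}\chi_\lambda(H)\|_{L^1\to L^\infty}\les\lambda^n\la\lambda\ra^C\la t\lambda^{2\alpha}\ra^{-\frac n2}
\]
holds. For large $\lambda$ the bound is uniform on bounded subsets of $\mC^s$.
\end{prop}

Finally, we compare the two frequency localizations.

\begin{prop}\label{prop:mult}
Uniformly for $V$ in bounded subsets of $\mC^s$, and for $1\le p\le\infty$,
\[
\|\chi(P)-\chi(P_0)\|_{L^p\to L^p}\les\eps.
\]
\end{prop}

Here and in the next two sections $\chi$ may be any real function in $C_c^\infty(0,\infty)$.

\begin{proof}[Proof of Proposition~\ref{prop:free}]
By scaling let $k=1$. Near the unit sphere, $(|\xi|^{2\alpha}-1-i0)^{-1}$ is a smooth radial multiple of $(|\xi|^2-1-i0)^{-1}$. By the asymptotics of the Hankel function, this part contributes $e^{ir}F(r)$ plus a Schwartz function. The remaining multiplier is a symbol of order $-2\alpha$ at infinity. Near the origin it is a constant plus a function whose derivatives of order $j$ are $O(|\xi|^{2\alpha-j})$. A dyadic decomposition gives the bound on $G$. The cutoff $m$ removes both of these singularities.
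\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LAP}]
We may assume $s<1$ and $\delta>0$. Put $h=1/k$, $z=1+i\eps\delta$ and $(P-z)u=f$. We must show that $\|\la x\ra^{-\nu}u\|_2\les h^{-1}\|\la x\ra^\nu f\|_2$.

Choose finitely many $m_e\in C_c^\infty$, each supported close to a unit vector $e$, whose sum $m$ equals one near the unit sphere. On $\supp m_e$ the symbol $\omega$ agrees with a real function $\omega_e$, the sum of an affine and a $C_c^\infty$ function, such that $e\cdot\nabla\omega_e\ge c>0$ everywhere. Then $u_e=m_e(hD)u$ satisfies
\[
(\omega_e(hD)+\eps V-z)u_e=g_e:=m_e(hD)f+\eps[V,m_e(hD)]u.
\]
Let $w=\la x\cdot e\ra^{-\nu}$ and $b(x)=-\int_{x\cdot e}^\infty\la y\ra^{-2\nu}dy$. Taylor's formula gives
\[
i[\omega_e(hD),b]=h\,w\big((e\cdot\nabla\omega_e)(hD)+O_{L^2\to L^2}(h)\big)w.
\]
The potential commutes with $b$, and $b$ is bounded and negative. Hence, for small $h$,
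\[
\tfrac c2h\|wu_e\|_2^2\le2\,\mathrm{Im}\la g_e,bu_e\ra+2\eps\delta\la bu_e,u_e\ra\les\|w^{-1}g_e\|_2\|wu_e\|_2.
\]
The kernel of the commutator in $g_e$ is $h^{-n}\check m_e(\frac{x-y}h)(V(x)-V(y))$, so Schur's test gives
\[
\|\la x\ra^\nu[V,m_e(hD)]\la x\ra^\nu\|_{L^2\to L^2}\les h^s.
\]
Since $\omega-z$ is bounded away from zero on $\supp(1-m)$, we also have $\|(1-m(hD))u\|_2\les\|f\|_2+\eps\|Vu\|_2$. Altogether
\[
\|\la x\ra^{-\nu}u\|_2\les h^{-1}\|\la x\ra^\nu f\|_2+(h^{2\alpha+s-1}+\eps)\|\la x\ra^{-\nu}u\|_2,
\]
and the last term can be absorbed.
\end{proof}

For Proposition~\ref{prop:crude} we need two lemmas.

\begin{lemma}\label{lem:osc}
Let $a$ be supported in a fixed compact interval $I\subset(0,\infty)$. Let $A,B\in\R$, and let $\varphi$ be real with $\|\varphi\|_{C^{n+2}(I)}\le c|B|$ for a small constant $c$. Then
\[
\Big|\int e^{i(B\rho-A\rho^{2\alpha}+\varphi(\rho))}a(\rho)\,d\rho\Big|\les\la A\ra^{-\frac n2}\la B\ra^{\frac{n-1}2}\|a\|_{C^n}.
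\]
\end{lemma}

\begin{proof}
If $|A|\approx|B|$, the second derivative of the phase has size $|A|$, and van der Corput's lemma gives $\la A\ra^{-1/2}$. Otherwise the first derivative has size $|A|+|B|$, and we integrate by parts $n$ times.
\end{proof}

Fix an integer $J$ that is large in terms of $n$. Consider functions $f(x,k,e)$ of $x\in\R^n$, $k\approx\lambda$ and $e\in S^{n-1}$. Let $\|f\|_+$ and $\|f\|_-$ be the suprema over $j+|\gamma|\le J$ and $(x,k,e)$ of
\[
\la x\ra^{2J}|(k\partial_k)^j\partial_e^\gamma f|\qquad\text{and}\qquad\la x\ra^{-J}|(k\partial_k)^j\partial_e^\gamma f|,
\]
respectively. Note that $\|Vf\|_+\les\|f\|_-$. We abbreviate $\mR_0^+=\mR_0^+(k^{2\alpha})$.

\begin{lemma}\label{lem:LS}
Let $V\in\mC^s$ with $s>1-2\alpha$.

(i) We have $\mR_0^+f=e^{ik|x|}a_1+a_0$, where, for $j+|\gamma|\le J$,
\[
|(k\partial_k)^j\partial_e^\gamma a_i|\les\la\lambda\ra^C\la\lambda x\ra^{-\frac{n-1}2}\|f\|_+.
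\]
In particular $\|\mR_0^+f\|_-\les\la\lambda\ra^C\|f\|_+$.

(ii) The estimate $\|(I+\mR_0^+V)^{-1}\psi_0\|_-\les\la\lambda\ra^C\|\psi_0\|_-$ holds.
\end{lemma}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:free}, since $||x-z|-|x||\le|z|$ and $n-2\alpha\ge\frac{n-1}2$.

For (ii), by (i) and the Leibniz rule it suffices to bound the inverse on $X=\la x\ra^JL^\infty$. The operator $\mR_0^+V$ is compact on $X$. It is norm continuous for $0\le k<\infty$, where $\mR_0^+(0)$ has kernel $c|x-y|^{2\alpha-n}$.

Suppose that $\psi=-\mR_0^+V\psi$ with $\psi\in X$, and put $f=V\psi$. If $k=0$, then $\psi=O(\la x\ra^{2\alpha-n})$ is in $L^2$ because $n>4\alpha$. If $k>0$, we use Agmon's argument \cite{Ag}. We have $\mathrm{Im}\la\mR_0^+f,f\ra=0$, so the smooth function $\widehat f\in L^2$ vanishes on $|\xi|=k$, and again $\psi\in L^2$. Thus $I+\mR_0^+V$ is invertible unless $k^{2\alpha}$ is an eigenvalue. This proves (ii) for bounded $\lambda$.

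For large $k$, Proposition~\ref{prop:LAP} excludes eigenvalues. It also shows that
\[
\psi=(I+\mR_0^+V)^{-1}\psi_0=\psi_0-\mR_V^+V\psi_0
\]
satisfies $\|\la x\ra^NV\psi\|_2\les k\|\psi_0\|_X$ for every $N$. The kernel of $\mR_0^+$ is locally in $L^a$ for some $a>1$. Finitely many applications of Young's inequality in the equation $\psi=\psi_0-\mR_0^+V\psi$ then give $\|\psi\|_X\les k^C\|\psi_0\|_X$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Let $\psi(x,k,e)=(I+\mR_0^+V)^{-1}e^{ike\cdot x}$. We use Stone's formula and the identity
\[
\mR_V^+-\mR_V^-=(I+\mR_0^+V)^{-1}(\mR_0^+-\mR_0^-)(I+V\mR_0^-)^{-1}.
\]
They show that the kernel of $e^{-itH}\chi_\lambda(H)$ is
\[
(2\pi)^{-n}\int_0^\infty e^{-itk^{2\alpha}}\chi_\lambda(k^{2\alpha})k^{n-1}\int_{S^{n-1}}\psi(x,k,e)\overline{\psi(y,k,e)}\,de\,dk.
\]
By Lemma~\ref{lem:LS}, $\psi=e^{ike\cdot x}-\mR_0^+f$ with $\|f\|_+\les\la\lambda\ra^C$. The product of the two plane waves gives the free kernel. In the other terms we apply Lemma~\ref{lem:LS}(i), together with stationary phase on the sphere if a plane wave is present. The inner integral becomes a sum of terms $e^{ik(\iota|x|+\iota'|y|)}a$ with $\iota,\iota'\in\{0,\pm1\}$ and
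\[
|(k\partial_k)^ja|\les\la\lambda\ra^C\la\lambda x\ra^{-\frac{n-1}2}\la\lambda y\ra^{-\frac{n-1}2},\qquad j\le n.
\]
Now put $k=\lambda\rho$ and use Lemma~\ref{lem:osc} with $A=t\lambda^{2\alpha}$ and $B=\lambda(\iota|x|+\iota'|y|)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mult}]
By duality and interpolation we may take $p=1$. For non-real $z$ near $\supp\chi$, the operator $r_0=(P_0-z)^{-1}$ is convolution with $h^{-n}k_z(x/h)$. As in the proof of Proposition~\ref{prop:free}, $\|k_z\|_{L^1\cap L^a}\les|\mathrm{Im}\,z|^{-C}$ for some $a>1$. Write
\[
(P-z)^{-1}-r_0=\sum_{j=1}^{2N-1}r_0(-\eps Vr_0)^j+(\eps r_0V)^N(P-z)^{-1}(\eps Vr_0)^N.
\]
For large $N$, the norms of $(Vr_0)^N:L^1\to L^2$ and $(r_0V)^N:L^2\to L^1$ are bounded by $h^{-n/2}$ and by $1$, up to powers of $|\mathrm{Im}\,z|^{-1}$. So the right side has norm $O(\eps|\mathrm{Im}\,z|^{-C_N})$ on $L^1$ once $\eps^{2N-1}\le h^{n/2}$. The Helffer--Sj\"ostrand formula \cite[Chapter 14]{Zw} finishes the proof.
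\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

It remains to consider small $h$. Choose $\chi_1\in C_c^\infty(0,\infty)$ equal to one near $\supp\chi$, and put $m=\chi_1\circ\omega$. Since $\chi(P)=\chi_1(P)\chi(P)\chi_1(P)$, Proposition~\ref{prop:mult} gives
\[
\|U(\tau)\chi(P)\|_{1\to\infty}\le\|m(hD)U(\tau)\chi(P)m(hD)\|_{1\to\infty}+C\eps\|U(\tau)\chi(P)\|_{1\to\infty}.
\]
The last term is finite by Proposition~\ref{prop:crude} and can be absorbed. So it suffices to bound the kernel $K(\tau;x,y)$ of $m(hD)U(\tau)\chi(P)m(hD)$. By complex conjugation we may assume $\tau>0$. We distinguish two cases according to the position of the source $y$.

In both we use the usual WKB expansion. For a smooth symbol $p$, a real phase $\Phi$ and $a\in C_c^\infty$,
\begin{equation}\label{eq:wkb}
p(hD)(e^{i\Phi/h}a)(x)\sim e^{i\Phi(x)/h}\sum_\gamma\frac{\partial^\gamma p(\nabla\Phi(x))}{\gamma!}\,(hD_z)^\gamma\big[e^{i\Phi_2(x,z)/h}a(z)\big]_{z=x},
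\end{equation}
where $\Phi_2(x,z)=\Phi(z)-\Phi(x)-(z-x)\cdot\nabla\Phi(x)$. The remainders decrease rapidly away from $\supp a$.

\subsection{Sources without a focus}
For use in Section~\ref{sec:str}, we allow $V$ to depend on $h$ in this subsection. We assume that it stays in a bounded subset of $\mC^s$ with $s>1-2\alpha$, and that for some small $\kappa>0$,
\begin{equation}\label{eq:Vmu}
|\eps\partial^\gamma V(x)|\le C_{\gamma,N}\,h^\kappa\mu^{\max(|\gamma|-2,0)}\la x\ra^{-N},\qquad\mu=h^{\kappa-\frac12},
\end{equation}
for all $\gamma$ and $N$. A fixed $V\in\mS$ satisfies this condition. Put $R=h^{-\kappa/5}$.

\begin{lemma}\label{lem:near}
Let $m_0\in C_c^\infty(\R^n\setminus\{0\})$. Suppose that either (a) $|y|\le R$, or (b) $|y|\ge R$ and $y\cdot\xi\ge-\frac12|y||\xi|$ on $\supp m_0$. Then, uniformly in $y$,
\[
\|U(\tau)\chi(P)m_0(hD)\delta_y\|_\infty\les(h\tau)^{-\frac n2},\qquad\tau>0.
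\]
\end{lemma}

\begin{proof}
It suffices to find $u(\tau)$ with $u(0)=m_0(hD)\delta_y$ such that, for a large fixed $N$,
\begin{equation}\label{eq:approx}
\|u(\tau)\|_\infty\les(h\tau)^{-\frac n2},\qquad\|(ih\partial_\tau-P)u(\tau)\|_1\les h^N\la\tau\ra^{-n}.
\end{equation}
Indeed, $\chi(P)$ is uniformly bounded on $L^\infty$ by Proposition~\ref{prop:mult}. By Duhamel's formula and Proposition~\ref{prop:crude}, the $L^\infty$ norm of $\chi(P)(U(\tau)u(0)-u(\tau))$ is at most a constant times
\[
h^{N-C}\int_0^\tau\la\tau-\tau'\ra^{-\frac n2}\la\tau'\ra^{-n}d\tau'\les h^{N-C}\la\tau\ra^{-\frac n2}.
\]

In case (b) take the free solution. Since $|y+\tau\nabla\omega(\xi)|\gtrsim|y|+\tau$ on $\supp m_0$, it is $O((h/(|y|+\tau))^\infty)$ for $|x|\ll|y|+\tau$. For all other $x$ the potential is $O((R+\tau+|x|)^{-\infty})$. This gives \eqref{eq:approx}.

In case (a) let $T=h^{-\kappa/4}$. For $0\le\tau\le T$ we take
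\begin{equation}\label{eq:ansatz}
u(\tau,x)=(2\pi h)^{-n}\int e^{i(x\cdot\xi-S(\tau,\xi))/h}a(\tau,\xi)\,d\xi,
\end{equation}
where $\partial_\tau S=\omega(\xi)+\eps V(\nabla_\xi S)$, $S(0,\xi)=y\cdot\xi$ and $a(0,\xi)=m_0(\xi)$. The characteristics solve $\dot x=\nabla\omega(\xi)$, $\dot\xi=-\eps\nabla V(x)$ with $x(0)=y$, and $\nabla_\xi S=x$ along them. Put $\mu_\tau=1+\mu\tau$. Differentiating these equations with respect to $\xi(0)$ and using \eqref{eq:Vmu}, we obtain by induction
\[
|\partial^\gamma x(\tau)|\les\tau\mu_\tau^{|\gamma|-1},\qquad|\partial^\gamma(\xi(\tau)-\xi(0))|\les h^\kappa\tau^2\mu_\tau^{|\gamma|-1},\qquad|\gamma|\ge1.
\]
As $h^\kappa T^2=o(1)$, the map $\xi(0)\mapsto\xi(\tau)$ is $C^1$ close to the identity. So $S$ exists, and
\begin{equation}\label{eq:S}
\nabla S=y+\tau(\nabla\omega+o(1)),\quad\nabla^2S=\tau(\nabla^2\omega+o(1)),\quad|\partial^\gamma S|\les\tau\mu_\tau^{|\gamma|-2}\ \ (|\gamma|\ge2).
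\end{equation}

On the Fourier side the potential acts as $\eps V(ih\partial_\xi)$, to which we apply \eqref{eq:wkb}. The terms of order $h$ give a transport equation along the characteristics, with zeroth order coefficient $O(h^\kappa\tau)$. The terms of order $h^j$, $j\ge2$, are $O(h^\kappa\mu^{-2}(h\mu^2T)^j)$. After division by $h$ and integration in time they are $O((h\mu^2T)^{j-1})$, and $h\mu^2T\le h^\kappa$. Solving finitely many transport equations therefore gives the second bound in \eqref{eq:approx} on $[0,T]$, with $|\partial^\gamma a|\les\mu_\tau^{|\gamma|}$.

For $\tau\ge T$ we continue $u$ by the free evolution. This adds $(\tau-T)\omega$ to $S$ and leaves $a$ unchanged, so the bounds on $S$ and $a$ persist with $\mu_\tau$ replaced by $\mu_T$. Since $R\ll T$, the phase is non-stationary for $|x|\ll\tau$, and the second bound in \eqref{eq:approx} follows as in case (b).

The first bound is trivial for $\tau\le h$. For $\tau\ge h$ we have $\mu_{\min(\tau,T)}\les(\tau/h)^{1/2}$, and $\nabla^2\omega$ is nondegenerate. Split the support of $a$ into finitely many small balls. On each of them, \eqref{eq:S} shows that the gradient of the phase is $\gtrsim\tau|\xi-\xi_*|$ for some point $\xi_*$. Each integration by parts gains a factor $(h/\tau)^{1/2}|\xi-\xi_*|^{-1}$. So the integral in \eqref{eq:ansatz} is $O((h/\tau)^{n/2})$.
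\end{proof}

\subsection{Distant sources}
Now $V\in\mS$ is fixed. If $V$ has compact support, let $L$ be a large constant. Otherwise let $L=h^{-\delta}$, with $\delta>0$ small. In both cases $V_L=V\theta(|x|/L)$ differs from $V$ by $O(h^\infty)$ in $\mS$. Below, exponents denoted by $C$ do not depend on $\delta$. Together with Lemma~\ref{lem:near}(a), the next result proves the upper bound in Theorem~\ref{thm:main}.

\begin{prop}\label{prop:far}
For $|y|\ge R$ and all $x$,
\[
|K(\tau;x,y)|\les L^C(\eps/h)^{\frac{n-1}2}(h|\tau|)^{-\frac n2}.
\]
\end{prop}

\begin{proof}
We may assume that $R\ge L^4$ and $y=-|y|e_n$, and we write $z=(z',z_n)$. For $E=\rho^{2\alpha}\in\supp\chi$ let
\[
\mG_0=(P_0-E-i0)^{-1},\qquad\mG=(P-E-i0)^{-1}.
\]
We abbreviate $m(hD)$ to $m$. By Stone's formula and complex conjugation, it suffices to bound
\begin{equation}\label{eq:stone}
\int e^{-i\tau E/h}\chi(E)\,(m\mG m\delta_y)(x)\,dE
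\end{equation}
for $\tau$ of either sign. Call $r(z,\rho)$ \emph{negligible} if
\[
\|e^{-i\rho|y|/h}r\|_+\les h^N|y|^{-\frac{n-1}2},
\]
where $k=\rho/h$ and $N$ is large and fixed. We choose $\delta$ after $N$.

\emph{Step 1: crossing the potential.} Let $w_0=\mG_0m\delta_y$ and $c_y=h^{-\frac{n+1}2}|y|^{-\frac{n-1}2}$. By Proposition~\ref{prop:free}, on the ball $|z|\le L^3$ we have
\[
w_0=c_ye^{i\rho|z-y|/h}a_0,
\]
where $a_0$ has bounded derivatives in $(z,\rho)$ and solves the free transport equations to all orders.

Consider the eikonal equation
\[
|\nabla\Phi|^{2\alpha}+\eps V_L=E,
\]
with $\Phi=\rho|z-y|$ before the rays from $y$ enter $\supp V_L$. On the ball, these rays differ from straight lines by $O(\eps L^C)$, together with any fixed number of derivatives, so they do not cross. Hence $\Phi=\rho|z-y|+\eps\phi$ exists on the ball.

Solving the transport equations along the rays, we obtain $w=c_ye^{i\Phi/h}a$ for which the expansion \eqref{eq:wkb} of $(P_0+\eps V_L-E)w$ vanishes to any prescribed order. The derivatives of $\phi$ and $a$ in $(z,\rho)$ are $O(L^C)$. Moreover $w=w_0$ outside the tube
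\[
\mathcal T=\{|z'|\le3L,\ z_n\ge-3L\}.
\]
All of these functions oscillate at frequencies near $|\xi|=\rho$. In applying \eqref{eq:wkb} we may therefore replace $\omega$ by a smooth symbol.

\emph{Step 2: a global approximation.} Let $L_1=L^2$ if $|x|\ge4L^2$, and $L_1=8L^2$ otherwise. Put $v=\theta(|z|/L_1)(w-w_0)$. By \eqref{eq:wkb}, up to a negligible error,
\[
m(P_0-E)v=m(-\eps V_Lw+g),\qquad g=hc_y\big(e^{i\Phi/h}b_1+e^{i\rho|z-y|/h}b_0\big).
\]
Here $g$ collects the terms in which the cutoff is differentiated. The amplitudes $b_i$ have derivatives $O(L^C)$ and are supported in $\{|z'|\le4L,\ \frac12L_1\le z_n\le2L_1\}$. Define
\[
u=w_0+mv-\mG_0mg .
\]

Let $z\in\supp V_L$. The phases in $(\mG_0mg)(z)$ are $\rho|z-\tilde z|+\Phi(\tilde z)$ and its free analogue. Their $\tilde z_n$ derivatives are $\gtrsim1$, because $g$ lies beyond the potential and oscillates in the outgoing direction. So $V_L\mG_0mg$ is negligible. The functions $V_L(1-m)v$, $(1-m)V_Lw$ and $(V-V_L)u$ are negligible too. Since $w_0+v=w$ on $\supp V_L$, it follows that
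\[
(P-E)u=m\delta_y+r,\qquad r\text{ negligible}.
\]
As $u$ is $\mG_0$ applied to a Schwartz function, $u=\mG(m\delta_y+r)$.

By Lemma~\ref{lem:LS}, $\mG r=\mG_0\tilde r$, where $\tilde r=r-\eps V(I+\eps\mG_0V)^{-1}\mG_0r$ is negligible with $N-C$ in place of $N$. Lemmas~\ref{lem:LS}(i) and \ref{lem:osc} then show that $\mG r$ contributes $O(h^{N-C}\la\tau\ra^{-n/2})$ to \eqref{eq:stone}. So we may replace $\mG m\delta_y$ by $u$.

\emph{Step 3: the oscillatory integrals.} We apply Lemma~\ref{lem:osc} with $A=\tau/h$, and with $\varphi=\eps\phi/h$ or $\varphi=0$. The term $w_0$ contributes $O((h|\tau|)^{-n/2})$. For $v$ we have $B\approx|y|/h$, which gives $O(L^C(h|\tau|)^{-n/2})$ uniformly in the point of evaluation. The factors of $m$ preserve this bound.

It remains to treat $(\mG_0m^2g)(x)$. By the choice of $L_1$, on $\supp b_i$ we have $|x-z|\approx X:=|x|+L^2$. The Schwartz part of the kernel of $\mG_0m^2$ can therefore be absorbed in its oscillatory part. Put
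\[
\ell(z)=|x-z|+|z-y|,\qquad d=\min(X,|y|).
\]
We must bound
\begin{equation}\label{eq:lens}
h^{-n}(X|y|)^{-\frac{n-1}2}\iint e^{i(\rho\ell(z)+\eps\phi(z,\rho)-\tau\rho^{2\alpha})/h}\,b(z,\rho)\,d\rho\,dz,
\end{equation}
and the same integral without $\phi$. The amplitude $b$ has derivatives $O(L^C)$ and is supported in $|z|\les L^2$. For each fixed $z$, Lemma~\ref{lem:osc} with $B=\ell(z)/h$ bounds the $\rho$ integral, with the prefactor included, by
\begin{equation}\label{eq:perz}
L^C(h|\tau|)^{-\frac n2}(hd)^{-\frac{n-1}2}.
\end{equation}

Only a small set of $z$ matters. Let
\[
\eta_0=\max\big(L^{C_0}\eps,(h/d)^{1/2}\big),\qquad\eta_j=2^j\eta_0,\qquad s_j=\min(1,d\eta_j),
\]
where $C_0$ is so large that $|\nabla\phi|\ll L^{C_0}$. Decompose $b$ smoothly into a piece where $|\nabla\ell|\les\eta_0$ and pieces where $|\nabla\ell|\approx\eta_j$, $j\ge1$. If $|\nabla\ell(z)|\les\eta_j\ll1$, the triangle $xzy$ has angle $\pi-O(\eta_j)$ at $z$. Then $z$ is within $O(d\eta_j)$ of the line through $x$ and $y$. So the $j$th piece is supported on a set of measure $O(L^Cs_j^{n-1})$. This bound is trivial if $\eta_j\gtrsim1$.

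For $j\ge1$ the $z$ gradient of $\rho\ell+\eps\phi$ has size $\eta_j$. Since $|\partial^\gamma\ell|\les d^{1-|\gamma|}$, its derivatives of order $i$ are $O(L^C\eta_js_j^{-i})$, and those of the amplitude are $O(L^Cs_j^{-i})$. Each integration by parts in $z$ therefore gains a factor
\[
L^C\frac{h}{\eta_js_j}\le L^C2^{-j},
\]
because $\eta_0s_0=\min(\eta_0,d\eta_0^2)\ge h$. These operations preserve the bounds on the $\rho$ derivatives. We integrate by parts $n$ times, apply \eqref{eq:perz}, and sum over $j$ using $s_j\le2^js_0$. The result is
\[
|\eqref{eq:lens}|\les L^C(h|\tau|)^{-\frac n2}\Big(\frac{s_0^2}{hd}\Big)^{\frac{n-1}2}.
\]
If $\eta_0=(h/d)^{1/2}$, then $s_0^2\le hd$. Otherwise $s_0^2\le s_0\le dL^{C_0}\eps$. In both cases $s_0^2/(hd)\le L^{C_0}\eps/h$, which completes the proof.
\end{proof}

\section{Proof of the Strichartz estimates}\label{sec:str}

We use the theorem of Keel and Tao \cite{KT}. If operators $T(\tau)$ are uniformly bounded on $L^2$ and
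\[
\|T(\tau)T(\tau')^*\|_{1\to\infty}\le A|\tau-\tau'|^{-\frac n2},
\]
then $\|T(\cdot)f\|_{L^qL^r}\les A^{\frac12-\frac1r}\|f\|_2$ for all admissible pairs. For bounded $\lambda$, this and Proposition~\ref{prop:crude} give \eqref{eq:str}. For large $\lambda$ we must show that $u=U(\tau)\chi(P)f$ satisfies
\begin{equation}\label{eq:strh}
\|u\|_{L^q_\tau L^r_x}\les h^{-\frac1q}\|f\|_2.
\end{equation}
The left side is finite on bounded time intervals, since $\chi(P)$ maps $L^2$ to $L^2\cap L^\infty$. Terms of size $O(\eps)\|u\|_{L^qL^r}$ can therefore be absorbed.

\subsection{Smooth potentials}
Assume \eqref{eq:Vmu}, and let $m=\chi_1\circ\omega$ as before. By Proposition~\ref{prop:mult} it suffices to estimate $m(hD)u$. Write $m$ as a finite sum of smooth real functions $m_j$ supported in narrow cones. Split $\R^n$ into the ball $|x|\le R$ and finitely many narrow conic subsets of its complement. If $\Gamma$ is one of the latter sets, then on $\Gamma\times\supp m_j$ either $x\cdot\xi\ge-\frac12|x||\xi|$ throughout, or $x\cdot\xi\le\frac12|x||\xi|$ throughout.

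For any set $\Gamma$ of the partition put $B=\mathbf 1_\Gamma(x)m_j(hD)$. Lemma~\ref{lem:near} or its complex conjugate gives
\[
\|BU(\tau)\chi^2(P)B^*\|_{1\to\infty}\les(h|\tau|)^{-\frac n2}
\]
for one sign of $\tau$. Taking adjoints gives it for the other sign. The Keel--Tao theorem applies to $T(\tau)=BU(\tau)\chi(P)$, and summing over $B$ proves \eqref{eq:strh}. This covers $V\in\mS$.

\subsection{H\"older potentials}
Let $V\in\mC^s$ with $2-4\alpha<s<2$, and let $q>2$. Put $V_\mu=\theta(|D|/\mu)V$ and $P_\mu=P_0+\eps V_\mu$, where $\mu=h^{\kappa-1/2}$. The potentials $V_\mu$ are bounded in $\mC^s$, and for every $N$
\[
|\partial^\gamma V_\mu|\les\mu^{\max(|\gamma|,2)-s}\la x\ra^{-N},\qquad|V-V_\mu|\les\mu^{-s}\la x\ra^{-N}.
\]
Since $2\alpha+\frac s2>1$, for small $\kappa$ we have $\eps\mu^{2-s}\le h^\kappa$ and $\eps\mu^{-s}\le h$. So $V_\mu$ satisfies \eqref{eq:Vmu}, and \eqref{eq:strh} holds for $P_\mu$.

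By Proposition~\ref{prop:mult} it suffices to estimate $u_1=\chi_1(P_\mu)u$, which solves
\[
(ih\partial_\tau-P_\mu)u_1=\chi_1(P_\mu)\,\eps(V-V_\mu)u.
\]
Proposition~\ref{prop:LAP} and Kato's smoothing theorem \cite{Kato} give $\|\la x\ra^{-1}u\|_{L^2L^2}\les\|f\|_2$, and the same bound for the localized evolution of $P_\mu$. In particular
\[
h^{-1}\|\la x\ra\eps(V-V_\mu)u\|_{L^2L^2}\les\|f\|_2.
\]
Compose the dual smoothing estimate for $P_\mu$ with its Strichartz estimate. This bounds the untruncated Duhamel operator from $\la x\ra^{-1}L^2L^2$ to $L^qL^r$, with norm $O(h^{-1/q})$. Since $q>2$, the Christ--Kiselev lemma \cite{CK} gives the same bound for the retarded operator, as in \cite{RS}. This proves \eqref{eq:strh} and the positive part of Theorem~\ref{thm:str}.

\section{Focusing}\label{sec:focus}

In this section $\chi=1$ near $1$, and $\hbar=h/\eps=\lambda^{2\alpha-1}$ is the effective semiclassical parameter. For a unit vector $e$, the matrix $\Omega=\nabla^2\omega(e)$ equals $2\alpha$ on $e^\perp$ and has the negative eigenvalue $2\alpha(2\alpha-1)$ on $e$.

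\subsection{Proof of Theorem~\ref{thm:rigid}}
We first find a line along which the lens is converging. Let
\[
X_eV(z)=\int_\R V(z+2\alpha\tau e)\,d\tau.
\]
This function tends to zero at infinity in $e^\perp$, so it vanishes if it is concave. If it vanished for every $e$, averaging in $e$ would give $V*|x|^{1-n}=0$. Since $V\in L^p$ for some $1<p<n$, this would force $V=0$. Hence there are $e$ and $z_0$ such that $Q=\nabla^2X_eV(z_0)$ has a positive eigenvalue. Note that $Qe=0$.

Let $(x(\tau),\xi(\tau))$ be the trajectory of $\omega(\xi)+\eps V(x)$ that passes through $(z_0,e)$ at time zero. Since $\beta>1$, a continuity argument gives, for all $\tau$,
\[
\xi(\tau)=e+O(\eps),\qquad x(\tau)=z_0+2\alpha\tau e+O(\eps|\tau|).
\]
Write variations of the trajectory as $(\delta x,\delta\xi)=(Y,\eps Z)$. They satisfy
\[
\dot Y=\eps\nabla^2\omega(\xi(\tau))Z,\qquad\dot Z=-\nabla^2V(x(\tau))Y.
\]
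For $d$ in a compact subset of $(0,\infty)$ put $T=d/\eps$. The coefficients have bounded integrals over $[-T,T]$, so the fundamental matrix is uniformly bounded there.

As $\eps\to0$, the second coefficient has vanishing integral over $|\tau|\ge\eps^{-1/2}$, and the first over $|\tau|\le\eps^{-1/2}$. It follows that the solutions with $Y(\pm T)=0$ form, at time zero, the graph $Z=S_\pm Y$ of a symmetric matrix, and that
\[
S_\pm\to\mp(d\Omega)^{-1}\pm\int_{\pm\tau>0}\nabla^2V(z_0+2\alpha\tau e)\,d\tau
\]
locally uniformly in $d$. Thus $S_--S_+\to2(d\Omega)^{-1}-Q$. The second smallest eigenvalue of this limit is positive for small $d$ and negative for large $d$. So for every small $\eps$ there is a $d\approx1$ at which $S_--S_+$ is singular. Fix this $d$, and write the solution map from $-T$ to $T$ as
\[
Y(T)=AY(-T)+BZ(-T).
\]
Then $\ker B\ne0$. The map is symplectic, so $AB^t=BA^t$, and $A^t$ maps $\ker B^t$ into $\ker B$.

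Let $M=c\hbar^{-1/6}$, and let $\Sigma$ equal $M^{-2}$ on $\ker B$ and $1$ on its orthogonal complement. Let $g_{-T}$ be the $L^2$ normalized Gaussian centered at $(x(-T),\xi(-T))$ whose Wigner function has covariance $\frac\hbar2\operatorname{diag}(\Sigma,\Sigma^{-1})$ in the variables $(Y,Z)$. Evolve it by the Hamiltonian obtained from $P$ by replacing $\omega$ and $V$ with their second order Taylor polynomials at $\xi(\tau)$ and $x(\tau)$. The solution $g_\tau$ is a Gaussian whose covariance is transported by the linearized flow. Therefore, for $|\tau|\le T$,
\[
\||x-x(\tau)|^jg_\tau\|_2\les(M\hbar^{\frac12})^j,\qquad\||hD-\xi(\tau)|^jg_\tau\|_2\les(\eps M\hbar^{\frac12})^j.
\]
The two Taylor remainders are bounded by constants times $|\xi-\xi(\tau)|^3$ and $\la\tau\ra^{-\beta}|x-x(\tau)|^3\la x-x(\tau)\ra^\beta$. By Duhamel's formula,
\[
\|U(2T)g_{-T}-g_T\|_2\les h^{-1}\big(T\eps^3+\eps\big)M^3\hbar^{\frac32}\les c^3.
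\]
Also $\|(P-1)g_{-T}\|_2=o(1)$. For small $c$ we conclude that
\[
|\la U(2T)\chi(P)g_{-T},g_T\ra|\ge\tfrac12.
\]

The position covariances of $g_{-T}$ and $g_T$ are $\frac\hbar2\Sigma$ and $\frac\hbar2(A\Sigma A^t+BB^t)$. Both are $O(\hbar)$, and both are $O(\hbar M^{-2})$ in at least one direction. For the second one, any vector in $\ker B^t$ is such a direction. Hence both determinants are $O(\hbar^nM^{-2})$, and
\[
\|g_{-T}\|_{r'}\|g_T\|_{r'}\les(\hbar^{\frac n2}M^{-1})^{1-\frac2r}.
\]
Since $hT\approx\hbar$, and $\tau=2T$ corresponds to $t=2d\lambda$, this proves the lower bound.

The wave operators $W_\pm$ exist and are complete, and there is no singular continuous spectrum \cite{Sim,ZHZ}. By Proposition~\ref{prop:LAP} there are no large eigenvalues. So for large $\lambda$,
\[
e^{-itH}\chi_\lambda(H)=W_\pm e^{-itH_0}\chi_\lambda(H_0)W_\pm^*.
\]
If $W_\pm$ were bounded on $L^r$ with $r>2$, then \eqref{eq:free} would contradict the lower bound. \qed

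\subsection{Optimality in Theorem~\ref{thm:main}}
To attain the loss $\sigma_*$ we build a lens that is free of aberration to high order.

\begin{lemma}\label{lem:lens}
Let $V_*\in C_c^\infty$ vanish on $\{|x'|\le3\}$, and let $\kappa>0$. For small $h$ there are $W_h\in C^\infty$, supported in $\{|x'|\le2,\ |x_n|\le1\}$, with the following properties. They converge in $C^\infty$ to $\kappa W$, where $W$ does not depend on $\kappa$. For $V=V_*+W_h$ and $T=1/(2\alpha\kappa\eps)$,
\[
\|U(2T)\chi(P)\|_{1\to\infty}\ge c(\kappa)\,(hT)^{-\frac n2}\lambda^{\sigma_*}.
\]
\end{lemma}

\begin{proof}
Let $d=1/(2\alpha\kappa)$, and choose $\zeta\in C_c^\infty(-1,1)$ with $\int\zeta=2\alpha$. We take
\[
W_h=\kappa\,\zeta(x_n)\sum_{j=0}^N\eps^jw_j(x'),
\]
where $w_j\in C_c^\infty(|x'|<2)$, $w_0=|x'|^2$ for $|x'|\le1$, and $\eps^{N+1}=o(\hbar)$. The substitution $u=e^{i(x_n-\tau)/h}v(\tau,x-2\alpha\tau e_n)$ turns $ih\partial_\tau u=Pu$ into
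\[
i\hbar\partial_\tau v=\big[\eps q_\eps(\hbar D)+V(z+2\alpha\tau e_n)\big]v,\qquad q_\eps(\eta)=\frac{\omega(e_n+\eps\eta)-1-2\alpha\eps\eta_n}{\eps^2}.
\]
For bounded $\eta$, the symbol $q_\eps$ is smooth in $(\eps,\eta)$ up to $\eps=0$, and $q_0=\frac12\Omega\eta\cdot\eta$ with $\Omega=\nabla^2\omega(e_n)$.

Let $b\ge0$ be a nonzero even bump function with $d\,\Omega\supp b\subset\{|z|<\frac12\}$. Let $v_\pm$ be the solutions with
\[
v_\pm(\pm T)=f:=(2\pi\hbar)^{-n}\int e^{iz\cdot\eta/\hbar}b(\eta)\,d\eta .
\]
Then $\|f\|_1\les1$. The free evolutions of these data remain in $|z|<1$ for $|\tau|\le T$, up to $O(\hbar^\infty)$. There the potential $V(z+2\alpha\tau e_n)$ vanishes unless $|\tau|\le T_0:=1/\alpha$. Since $T$ is a constant times a power of $\hbar^{-1}$, the solutions $v_\pm$ agree with the free ones up to $O(\hbar^\infty)$ for $T_0\le\pm\tau\le T$.

By stationary phase, at time $\pm T_0$ we have $v_\pm=\hbar^{-n/2}a_\pm e^{iS_\pm/\hbar}+O(\hbar^\infty)$, where
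\[
S_\pm=\mp\frac1{2d}\Omega^{-1}z\cdot z+O(\eps),\qquad a_\pm=c_\pm b\big((d\Omega)^{-1}z\big)+o(1),\qquad c_\pm\ne0.
\]
We propagate $v_-$ over the fixed interval $[-T_0,T_0]$ by the WKB method. The symbol depends smoothly on $\eps$. At $\eps=0$ the evolution simply multiplies by $e^{-i\kappa w_0(z')/\hbar}$, so no caustics form for small $\eps$. We obtain
\[
\la v_-,v_+\ra=\hbar^{-n}\int e^{i\Psi_\eps(z)/\hbar}a_-\overline{a_+}\,dz+O(\hbar^\infty),
\]
where $a_-$ has changed by $o(1)$. The phase $\Psi_\eps$ is smooth in $(\eps,z)$, and
\[
\Psi_0=\frac1d\Omega^{-1}z\cdot z-\kappa w_0(z')=\frac{\kappa z_n^2}{2\alpha-1}\qquad\text{for }|z'|\le1.
\]

For each $z'$ the phase has a unique critical point in $z_n$. It is nondegenerate and is $O(\eps)$. Let $F_\eps(z')$ be the critical value. For $j\ge1$, the coefficient of $\eps^j$ in the Taylor expansion of $F_\eps$ is $-\kappa w_j$ plus a smooth function determined by $w_0,\dots,w_{j-1}$. We choose $w_1,\dots,w_N$ successively so that these coefficients vanish for $|z'|\le\frac34$. Then $F_\eps=o(\hbar)$ on the support of the amplitude. Stationary phase in $z_n$ now gives
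\[
|\la v_-,v_+\ra|\gtrsim\hbar^{-n+\frac12}\approx(hT)^{-\frac n2}\lambda^{\sigma_*}.
\]

Finally, let $u_-$ be the datum at time $-T$ in the original variables. We have $\chi(P_0)u_-=u_-$, and $u_-$ is concentrated at distance $\gtrsim T$ from $\supp V$. Writing $\chi$ as a Fourier integral and using Duhamel's formula gives $\chi(P)u_-=u_-+O_{L^2}(\hbar^\infty)$. Since both test functions have bounded $L^1$ norms, the lemma follows.
\end{proof}

Let $\mathcal X$ be either of the two Fr\'echet spaces in Theorem~\ref{thm:main}. For $\sigma<\sigma_*$ and $j\in\mathbb N$, let $\mathcal F_{\sigma,j}$ be the set of $V\in\mathcal X$ for which \eqref{eq:disp} is true with constant $j$ for all $\lambda\ge j$ and all $t\ne0$. This set is closed, because $e^{-itH}\chi_\lambda(H)$ depends continuously on $V\in L^\infty$ as an operator on $L^2$.

A nonempty open subset of $\mathcal X$ contains a compactly supported $V_*$, which in the second case we may take to be supported in the open ball. Some thin cylinder, passing through the ball in that case, misses $\supp V_*$. A rigid motion and a dilation, which only rescale $V$, $\lambda$ and $t$, put us in the setting of Lemma~\ref{lem:lens}. If $\kappa$ and then $h$ are small, $V_*+W_h$ lies in the open set but not in $\mathcal F_{\sigma,j}$. So $\mathcal F_{\sigma,j}$ is nowhere dense. Baire's theorem, applied over all $j$ and all rational $\sigma<\sigma_*$, completes the proof of Theorem~\ref{thm:main}.

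\section{Rough potentials}\label{sec:rough}

\subsection{Trapping}
We prove the negative part of Theorem~\ref{thm:holder}. Fix $0<\kappa<1-2\alpha-s$ and an integer $N$. Put
\[
\delta=\lambda^{-\kappa},\qquad w=e^{-|x|^2/2\delta^2},\qquad\vartheta=\lambda x_1.
\]
For $l=1,3$, write the Taylor polynomial of degree $N$ of $\omega(le_1+hD)$ as $E_l+iO_l$. Here $E_l$ and $O_l$ are real polynomials in $h\nabla$, even and odd respectively, and the constant term of $E_l$ is $l^{2\alpha}$. Let $f$ be $w$ times a polynomial in $x/\delta$ with bounded coefficients. Up to errors of norm $O((h/\delta)^N\|w\|_2)$ in $L^2$,
\[
P_0(f\sin l\vartheta)=E_lf\,\sin l\vartheta+O_lf\,\cos l\vartheta,\qquad P_0(f\cos l\vartheta)=E_lf\,\cos l\vartheta-O_lf\,\sin l\vartheta .
\]

Set
\[
u=w\sin\vartheta+w_1(\cos3\vartheta-\cos\vartheta).
\]
Both $\sin3\vartheta$ and $\cos3\vartheta-\cos\vartheta$ are divisible by $\sin\vartheta$. The only part of $(P_0-1)u$ that is not is
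\[
\big(O_1w+(E_3-E_1)w_1\big)\cos\vartheta .
\]
The constant term $3^{2\alpha}-1$ of $E_3-E_1$ is nonzero. A finite Neumann series therefore gives a $w_1$ that removes this part up to the same error. With this choice,
\[
u=(1+p_1)\,w\sin\vartheta,\qquad(P_0-1)u=p_2\,w\sin\vartheta+O_{L^2}\big((h/\delta)^N\|w\|_2\big),
\]
where $p_1$ and $p_2$ are real polynomials in $x/\delta$, $\cos\vartheta$ and $\sin\vartheta$ with coefficients $O(h/\delta)$. Define
\[
V_\lambda=-\lambda^{2\alpha}\frac{p_2}{1+p_1}\,\theta\Big(\frac{|x|}{\delta\log\lambda}\Big).
\]
Outside $|x|\le\delta\log\lambda$ the Gaussian is $O(\lambda^{-\infty})$. Hence
\[
\|(H_0+V_\lambda-\lambda^{2\alpha})u\|_2\les_N\lambda^{2\alpha-N(1-\kappa)}\|u\|_2,\qquad\|V_\lambda\|_{C^s}\les_N\lambda^{2\alpha+s-1+\kappa}(\log\lambda)^{C_N}.
\]
The last expression tends to zero as $\lambda\to\infty$.

For each $j$ choose $N_j$ large and then $\lambda_j$ large, and translate $V_{\lambda_j}$ and $u$ to the point $2^{-j}e_1$. We may arrange that the supports are disjoint and that the $C^s$ norms are summable. Let $V$ be the sum of these potentials. By the Gaussian decay, the normalized functions $u_j$ satisfy
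\[
\|(H-\lambda_j^{2\alpha})u_j\|_2\le\lambda_j^{-j},\qquad\|u_j\|_2=1,\qquad\|u_j\|_1\les1.
\]
Thus $|\la e^{-itH}\chi_{\lambda_j}(H)u_j,u_j\ra|\ge\frac12$ for $|t|\le c\lambda_j^j$ and large $j$. This excludes every bound of the form $\lambda^\sigma|t|^{-a}$ with $a>0$. \qed

\subsection{Guided waves}
We prove the negative part of Theorem~\ref{thm:str}. Let $\delta=h^{\frac12+\kappa}$ with $0<\kappa<\frac16$, and put
\[
V_\lambda=\alpha\eps^{-1}h^2\delta^{-4}|x'|^2\,\theta\Big(\frac{|x'|}{\delta\log\lambda}\Big)\theta(|x_n|/2).
\]
Since $s<2-4\alpha$, for small $\kappa$ we have
\[
\|V_\lambda\|_{C^s}\les h^{1-2\alpha-\frac s2-\kappa(2+s)}(\log\lambda)^2\to0.
\]

Replace $\omega$ by its second order Taylor polynomial at $e_n$, and omit the cutoffs in $V_\lambda$. The resulting equation separates, and its transverse part is the oscillator $\alpha h^2(|D'|^2+\delta^{-4}|x'|^2)$. Let $g_\tau$ be the normalized solution that is the product of the ground state $e^{-|x'|^2/2\delta^2}$ and a Gaussian wave packet in $x_n$. We take this packet to have width $h^{1/2}$ and frequency $1/h$, and to start at the origin.

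For $0\le\tau\le1$, the error in the true equation is $O((h/\delta)^3)=o(h)$ in $L^2$. Also $\|(P-1)g_0\|_2=o(1)$. Hence $|\la U(\tau)\chi(P)g_0,g_\tau\ra|\ge\frac12$ on this interval, and
\[
\|U(\tau)\chi(P)g_0\|_{L^q([0,1];L^r)}\gtrsim(\delta^{n-1}h^{\frac12})^{\frac1r-\frac12}=h^{-\frac1q}\,h^{-\kappa(n-1)(\frac12-\frac1r)}.
\]
For $r>2$ this contradicts \eqref{eq:strh}. As before, let $V$ be the sum of translates of $V_{\lambda_j}$ by $2^{-j}e_1$, with $\lambda_j$ increasing rapidly. The tubes are disjoint, and the other tubes contribute $O(\lambda_j^{-\infty})$ to the error for the $j$th packet. This gives a compactly supported $V\in\mC^s$ for which \eqref{eq:str} fails. \qed

\end{document}
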